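\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Diagonal Conjugacy Classes and the Pseudoarc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tuples of autohomeomorphisms of the pseudoarc through their effect on subcontinua. We show that conjugation by a single autohomeomorphism is topologically mixing on tuples of every countable length. This strengthens the dense conjugacy class theorems of Bice--Malicki and Po\'or--Solecki and implies that the autohomeomorphism group is topologically $2$-generated. We also prove that the conjugacy class of every tuple of length at least two is meagre. In particular, the group does not have ample generics.
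\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An $n$-tuple of autohomeomorphisms of a compactum is the same thing as an action of the free group of rank $n$, and two such actions are isomorphic when the tuples are simultaneously conjugate. It is natural to ask how large these \emph{diagonal conjugacy classes} can be. A dense class means that one action approximates all the others, while a comeagre class means that the typical action is unique up to isomorphism. A Polish group with a comeagre class for every finite $n$ is said to have \emph{ample generics}, a property with strong consequences such as automatic continuity (see \cite{KR}). For instance, Kwiatkowska showed in \cite{Kw} that the autohomeomorphism group of the Cantor space has ample generics.

For the autohomeomorphism group $G$ of the pseudoarc, even density was settled only recently. Bice and Malicki proved in \cite{BM} that $G$ has a dense conjugacy class, as Kwiatkowska had conjectured. Po\'or and Solecki then used projective Fra\"iss\'e theory in \cite[Theorem 1.1]{PS} to obtain a dense diagonal conjugacy class in $G^n$, for every $n\leq\omega$. To our knowledge, the existence of a comeagre class in $G^n$ has not been decided for any finite $n\geq1$. Malicki has since found comeagre conjugacy classes for the Cantor and Lelek fans in \cite{Ma}, where the pseudoarc is proposed for further study.

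In this paper we prove the following two results.
\begin{enumerate}
\item There is $g\in G$ such that conjugation by $g$ is topologically mixing on $G^n$, for every $n\leq\omega$ (Theorem \ref{Mixing}).
\item For $2\leq n\leq\omega$, every diagonal conjugacy class in $G^n$ is meagre (Theorem \ref{Meagre}).
\end{enumerate}
By the first result, the density theorems above remain true when we conjugate only by powers of one fixed element. So $G$ has a cyclically dense conjugacy class in the sense of \cite{KR} and is topologically $2$-generated. The second result decides the comeagre problem for all $n\geq2$ and shows that $G$ does not have ample generics. We do not decide whether $G$ itself has a comeagre conjugacy class.

The first proof is short. It combines the zigzag path through a product of two paths used in the final theorem of \cite{BM} with a homeomorphism of the kind constructed by Minc and Transue in \cite{MT}. For the second, we need invariants that survive small conjugacies and can nevertheless be changed inside any open set of actions, in line with Rosendal's criterion for comeagre orbits (see \cite[\S4]{Ma}). We obtain these as winding numbers. The main step is to find a subcontinuum at which three different branches of the free group detect new behaviour almost simultaneously. A small perturbation then makes the three branches take turns, as many times as we please. The use of a tie between branches is reminiscent of Hodkinson's proof that $\mathrm{Aut}(\mathbb{Q},<)$ has no generic pair (see \cite{Tr}), although here the tie comes from the connectedness of the hyperspace.

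\section{Subcontinua and Mixing}

\subsection{Preliminaries}

All \emph{maps} are continuous, $I=[0,1]$ and $\|\cdot\|$ is the supremum norm. We fix a \emph{pseudoarc} $(P,d)$, i.e.~a non-degenerate chainable continuum in which any two intersecting subcontinua are nested. Its autohomeomorphism group $G$ is a Polish group in the topology of the supremum metric, which we also denote by $d$. It acts on each $G^n$ by conjugating every coordinate.

For standard continuum theory we refer to \cite{Na} and \cite{IN}. Every non-degenerate subcontinuum of $P$ is again a pseudoarc, and every proper subcontinuum is nowhere dense. Two points lie in the same \emph{composant} if some proper subcontinuum contains both. The composants partition $P$ into uncountably many dense sets. By chainability, for every $\varepsilon>0$ we have an \emph{$\varepsilon$-chart} $(\rho,c)$, by which we mean a surjective map $\rho:P\to I$ and a number $c\in(0,\frac12)$ such that
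\[|\rho(x)-\rho(y)|<2c\qquad\Rightarrow\qquad d(x,y)<\varepsilon.\]

The subcontinua of $P$ form a continuum $\mathcal{K}$ under the Hausdorff metric $d_H$. Fix a \emph{Whitney map} $\mu:\mathcal{K}\to I$, i.e.~a map which is strictly increasing with respect to inclusion, vanishes on singletons and has $\mu(P)=1$. For all $x\in P$ and $t\in I$, there is a unique $C_t(x)\in\mathcal{K}$ with
\[x\in C_t(x)\qquad\text{and}\qquad\mu(C_t(x))=t.\]
The function $(t,x)\mapsto C_t(x)$ has a closed graph and is therefore continuous.

We will use three published results about the pseudoarc.
\begin{itemize}
\item[(P1)] If $\alpha:X\to J$ and $\beta:Y\to J$ are maps of pseudoarcs onto an arc $J$ then there are homeomorphisms $h:X\to Y$ with $\beta h$ uniformly as close to $\alpha$ as desired \cite{IS}.
\item[(P2)] Every map of a pseudoarc to itself has a fixed point \cite{Ha}.
\item[(P3)] For each finite $m$, $G$ acts transitively on the set of $m$-tuples of points lying in pairwise distinct composants \cite{Bi,Le}.
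\end{itemize}
The set in (P3) is $G_\delta$ in $P^m$. By Effros' theorem \cite{Ef}, any such tuple can thus be moved to any sufficiently close one by an element of a prescribed neighbourhood of $1\in G$.

Also recall that every map $\psi$ from a closed set $Z\subseteq P$ to the unit circle lifts to $\mathbb{R}$. Indeed, using a fine chart we can approximate $\psi$ on $Z$ by $\psi'\rho$, for some piecewise linear $\psi':I\to\mathbb{C}\setminus\{0\}$, and then both $\psi'\rho$ and $\psi/(\psi'\rho)$ have continuous logarithms.

Both of our constructions rely on the following form of the cut wire theorem.

\begin{lemma}\label{Cut}
Say $A,A'\subseteq P$ are disjoint closed sets, $B\subseteq P$ is open and every subcontinuum meeting both $A$ and $A'$ also meets $B$. Then there is a map $\chi:P\to I$ which is $0$ on $A$, is $1$ on $A'$ and takes only the values $0$ and $1$ outside $B$.
\end{lemma}

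\begin{proof}
By \cite[Theorem 5.2]{Na}, $P\setminus B$ is a union of disjoint closed sets $X\supseteq A\setminus B$ and $X'\supseteq A'\setminus B$. Apply Urysohn's lemma to the disjoint closed sets $X\cup A$ and $X'\cup A'$.
\end{proof}

\subsection{Sweeping Maps}

For $m\geq3$, let us call a map $(\alpha,\beta):P\to I^2$ \emph{$m$-sweeping} if $\alpha$ is surjective and, for all $K\in\mathcal{K}$,
\[\diam\alpha[K]\geq\tfrac1m\qquad\Rightarrow\qquad\beta[K]\text{ meets both }[0,\tfrac1m)\text{ and }(1-\tfrac1m,1].\]
Up to a small error in the maximum norm on $I^2$, all such maps are equivalent.

\begin{lemma}\label{Sweep}
If $\Psi$ and $\Psi'$ are $m$-sweeping then $\|\Psi f-\Psi'\|<\frac3m$, for some $f\in G$.
\end{lemma}

\begin{proof}
Let $J=[\frac1m,1-\frac1m]$ and let $e_j$ be $\frac1m$ for even $j$ and $1-\frac1m$ for odd $j$. Consider the arc
\[A_m=\bigcup_{j=1}^{m-1}\big(\{\tfrac jm\}\times J\big)\ \cup\ \bigcup_{j=2}^{m-1}\big([\tfrac{j-1}m,\tfrac jm]\times\{e_j\}\big).\]
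By (P1), it suffices to show that any $m$-sweeping $(\alpha,\beta)$ is within $\frac1m$ of a map onto $A_m$.

Let $\beta'$ be $\beta$ followed by the nearest point retraction onto $J$. For $2\leq j\leq m-1$, Lemma \ref{Cut} yields a map $\chi_j:P\to I$ which is $0$ where $\alpha\leq\frac{j-1}m$, is $1$ where $\alpha\geq\frac jm$ and satisfies
\[0<\chi_j(x)<1\qquad\Rightarrow\qquad\beta'(x)=e_j.\]
Setting $\alpha'=\frac1m(1+\sum_j\chi_j)$, we see that $(\alpha',\beta')$ is within $\frac1m$ of $(\alpha,\beta)$ and takes values in $A_m$.

By boundary bumping, some $K\in\mathcal{K}$ has $\alpha[K]=[0,\frac1m]$. Its image under $(\alpha',\beta')$ is the entire first vertical segment of $A_m$. The last vertical segment is covered in the same way. As $P$ is connected, $(\alpha',\beta')$ is therefore onto $A_m$.
\end{proof}

\subsection{A Mixing Conjugation}

Let us call $g\in G$ \emph{spreading} if, for every $\varepsilon>0$, all sufficiently large $k$ satisfy
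\[K\in\mathcal{K}\text{ and }\diam K\geq\varepsilon\qquad\Rightarrow\qquad d_H(g^k[K],P)\leq\varepsilon.\]
This is the forward form of Kato's continuum-wise full expansiveness from \cite{Kat}. Such homeomorphisms come from known inverse limit constructions, as we now recall.

\begin{proposition}\label{Spreading}
There is a spreading $g\in G$.
\end{proposition}

\begin{proof}
By \cite{KO} (see also \cite{MT}), there is a topologically mixing map $T:I\to I$ whose inverse limit is a pseudoarc, which we identify with $P$. Applying $T$ in each coordinate defines $g\in G$ with $\pi_jg=T\pi_j$, for each coordinate projection $\pi_j$. Given $\varepsilon>0$, take $j$ and $c$ such that $(\pi_j,c)$ is an $\varepsilon$-chart. If $\diam K\geq\varepsilon$ then $\pi_j[K]$ has length at least $2c$ and so contains one of the finitely many intervals $[lc,(l+1)c]\subseteq I$ with $l\in\omega$. For all large $k$, the image of each of these under $T^k$ meets both $[0,c)$ and $(1-c,1]$. The same then holds for the interval $\pi_j[g^k[K]]$, so every point of $P$ is within $\varepsilon$ of $g^k[K]$.
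\end{proof}

\begin{theorem}\label{Mixing}
Let $g\in G$ be spreading and $1\leq n\leq\omega$. For any non-empty open $O,O'\subseteq G^n$ and all sufficiently large $k$,
\[g^kOg^{-k}\cap O'\neq\emptyset.\]
\end{theorem}

\begin{proof}
A product of topologically mixing maps is topologically mixing, so we may assume $n=1$. Take $h\in O$, $h'\in O'$ and $\varepsilon>0$ such that the closed $\varepsilon$-balls about $h$ and $h'$ lie in $O$ and $O'$ respectively. Take an $\varepsilon$-chart $(\rho,c)$ and $m$ with $\frac3m<2c$. As $g$ is spreading, uniform continuity shows that
\[(\rho,\rho g^k)\qquad\text{and}\qquad(\rho h,\rho h'g^k)\]
are both $m$-sweeping, for all large $k$. Lemma \ref{Sweep} then yields $f\in G$ with
\[\|\rho f-\rho h\|<2c\qquad\text{and}\qquad\|\rho g^kf-\rho h'g^k\|<2c.\]
Thus $d(f,h)\leq\varepsilon$ and $d(g^kfg^{-k},h')\leq\varepsilon$, so $f\in O$ and $g^kfg^{-k}\in O'$.
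\end{proof}

\begin{corollary}\label{Cyclic}
There is $g\in G$ such that, whenever $1\leq n\leq\omega$, comeagrely many tuples in $G^n$ have a dense orbit under conjugation by the powers of $g$. In particular, $G$ has a dense subgroup generated by two elements.
\end{corollary}

\begin{proof}
Take $g$ from Proposition \ref{Spreading}. By Theorem \ref{Mixing}, $\bigcup_kg^{-k}Og^k$ is dense and open, for each non-empty open $O\subseteq G^n$. Intersecting these sets over a countable basis proves the first statement. When $n=1$, any $f$ in this intersection generates a dense subgroup together with $g$.
\end{proof}

\section{Invariants of Free Group Actions}

Let $\Gamma$ be the free group on $a$ and $b$. We view each pair $\xi\in G^2$ as an \emph{action} $\gamma\mapsto\gamma_\xi$ of $\Gamma$ on $P$, where $\xi=(a_\xi,b_\xi)$. Our aim in this section is to attach invariants to these actions which are unchanged by conjugacies close to the identity.

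\subsection{A Rigid Coordinate}

We start with the classical coding of orbits by itineraries of the tent map.

\begin{proposition}\label{Coordinate}
There are non-empty open sets $U,V\subseteq G$ with $1\in V$, and surjective maps $\phi_f:P\to I$ for $f\in U$, such that $(f,x)\mapsto\phi_f(x)$ is continuous and
\[k\in V\text{ and }f,kfk^{-1}\in U\qquad\Rightarrow\qquad\phi_{kfk^{-1}}\circ k=\phi_f.\]
\end{proposition}

\begin{proof}
Fix a surjective map $\pi:P\to I$ and a map $S:I\to I$ which is $0$ on $[0,\frac15]\cup[\frac45,1]$ and $1$ on $[\frac25,\frac35]$. Let
\[U=\{f\in G:\|\pi f-S\pi\|<\tfrac15\}\qquad\text{and}\qquad V=\{k\in G:\|\pi k-\pi\|<\tfrac1{10}\},\]
noting that $U\neq\emptyset$, by (P1). For each $x\in P$, define a contraction $t_x:I\to I$ by $t_x(s)=s/2$ if $\pi(x)\leq\frac12$, and $t_x(s)=1-s/2$ otherwise. For $f\in U$, set
\[\phi_f(x)=\lim_{j\to\infty}t_x\circ t_{f(x)}\circ\cdots\circ t_{f^j(x)}(0),\]
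so that $\phi_f(x)=t_x(\phi_f(f(x)))$. If $\pi(x)\leq\frac15$ then the same holds along the forward orbit of $x$, so $\phi_f(x)=0$. It follows that $\phi_f(x)=1$ when $\pi(x)\geq\frac45$, and hence that $\phi_f(x)=\frac12$ when $\pi(x)\in[\frac25,\frac35]$.

We claim that, for all $f,f'\in U$, $x,x'\in P$ and $m\in\omega$,
\[\forall j<m\ \big(|\pi(f^j(x))-\pi(f'^j(x'))|<\tfrac1{10}\big)\qquad\Rightarrow\qquad|\phi_f(x)-\phi_{f'}(x')|\leq2^{-m}.\]
This is clear if the first $m$ contractions along the two orbits agree. Otherwise, at the first $j$ where they differ, both $\pi(f^j(x))$ and $\pi(f'^j(x'))$ lie in $[\frac25,\frac35]$. Then $\phi_f(f^j(x))=\frac12=\phi_{f'}(f'^j(x'))$ and hence $\phi_f(x)=\phi_{f'}(x')$, proving the claim.

Joint continuity follows from the claim, and so $\phi_f$ is surjective, as it takes the values $0$ and $1$. For the last statement, apply the claim to $f'=kfk^{-1}$, $x'=k(x)$ and every $m$.
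\end{proof}

\begin{center}
\textbf{From now on we fix these $U$, $V$ and $\phi_f$ and let $\Omega=U\times G$.}
\end{center}

By a \emph{labelling} we mean a family $\Phi=(\Phi_\gamma)_{\gamma\in\Gamma}$ of maps from $P$ to $I$. Each action $\xi\in\Omega$ defines a labelling $\Phi^\xi$ by
\[\Phi^\xi_\gamma=\phi_{a_\xi}\circ\gamma_\xi.\]
By Proposition \ref{Coordinate}, each $\Phi^\xi_\gamma$ depends continuously on $\xi$ in the supremum norm and
\begin{equation}\label{Invariance}
k\in V\text{ and }\xi,k\xi k^{-1}\in\Omega\qquad\Rightarrow\qquad\Phi^{k\xi k^{-1}}\circ k=\Phi^\xi.
\end{equation}

\subsection{Observables}

Next we describe the measurements that a labelling allows us to make on a subcontinuum.

\begin{definition}
For non-empty $F\subseteq\Gamma$, the \emph{$F$-observables} form the smallest class of real valued functions $u(K,\Phi)$, of a subcontinuum $K$ and a labelling $\Phi$, which
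\begin{enumerate}
\item contains $\diam\Phi_\gamma[K]$, for each $\gamma\in F$,
\item contains $\theta(u_1,\ldots,u_m)$ whenever it contains $u_1,\ldots,u_m$ and $\theta:\mathbb{R}^m\to\mathbb{R}$ is a map, and
\item contains $u^*$ whenever it contains $u$, where
\[u^*(K,\Phi)=\sup\{u(L,\Phi):L\in\mathcal{K}\text{ and }L\subseteq K\}.\]
\end{enumerate}
An \emph{observable} is a $\Gamma$-observable. We call it \emph{monotone} if $u=u^*$.
\end{definition}

Note that $u^*$ is always monotone, and that any $F$-observable is an $F'$-observable for some finite $F'\subseteq F$.

\begin{proposition}\label{Observables}
For finite $F$, every $F$-observable $u$ has the following properties.
\begin{enumerate}
\item\label{Bounded} $u$ is bounded and $u(\{x\},\Phi)$ depends on neither $x$ nor $\Phi$.
\item\label{Natural} $u(K,\Phi\circ k)=u(k[K],\Phi)$, for all $k\in G$.
\item\label{Local} For every $\varepsilon>0$ there is $\eta>0$ such that $|u(K,\Phi)-u(K,\Phi')|\leq\varepsilon$ whenever $|\Phi_\gamma-\Phi'_\gamma|\leq\eta$ on $K$, for all $\gamma\in F$.
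\item\label{Continuous} $u(K,\Phi)$ is continuous in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
These all hold for the functions $\diam\Phi_\gamma[K]$. They pass to $\theta(u_1,\ldots,u_m)$, as $\theta$ is bounded and uniformly continuous on bounded sets. The first three pass immediately from $u$ to $u^*$. For the last, note that
\[u^*(K,\Phi)=\max\{u(C_{s\mu(K)}(x),\Phi):x\in K\text{ and }s\in I\},\]
which is continuous in $K$ because $(t,x)\mapsto u(C_t(x),\Phi)$ is uniformly continuous.
\end{proof}

For $\xi\in\Omega$, we abbreviate $u(K,\Phi^\xi)$ to $u(K,\xi)$. By \eqref{Local} and \eqref{Continuous}, this is jointly continuous on $\mathcal{K}\times\Omega$. We can also shift any $F$-observable $u$ by any $\gamma\in\Gamma$ to obtain the $F\gamma$-observable $u^\gamma(K,\Phi)=u(K,(\Phi_{\sigma\gamma})_{\sigma\in\Gamma})$. This is monotone if $u$ is, and \eqref{Natural} yields
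\begin{equation}\label{Shift}
u^\gamma(K,\xi)=u(\gamma_\xi[K],\xi).
\end{equation}

\subsection{Ties}

For $i\in\{0,1,2\}$, consider the branch of the free group given by
\[\Gamma_i=\{\gamma\in\Gamma:\text{the reduced word of $\gamma$ ends in }ba^i\}.\]
The following is the key result. It provides a subcontinuum which each of the three branches can distinguish from a slightly smaller one.

\begin{proposition}\label{Tie}
For any $\xi\in\Omega$ and $\delta>0$, there is a proper subcontinuum $Q$ and, for each $i\in\{0,1,2\}$, a subcontinuum $L_i\subseteq Q$ and a monotone $\Gamma_i$-observable $u_i$ with
\[d_H(L_i,Q)<\delta,\qquad u_i(L_i,\xi)<0\qquad\text{and}\qquad u_i(Q,\xi)>1.\]
\end{proposition}

\begin{proof}
Write $u(K)$ for $u(K,\xi)$ and let
\[\mathcal{S}=\{K\in\mathcal{K}:u(K)=u(P),\text{ for every monotone observable }u\}.\]
Then $\mathcal{S}$ is closed and contains $P$. It contains no singleton, as $\diam\Phi^\xi_1[P]=1$. Take $Q\in\mathcal{S}$ with $\mu(Q)$ minimal, allowing $Q=P$ for the moment.

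The compact set $\{K\in\mathcal{K}:K\subseteq Q\text{ and }d_H(K,Q)\geq\delta\}$ is disjoint from $\mathcal{S}$. It is thus covered by finitely many open sets $\{K:v_l(K)<r_l\}$, where $v_l$ is a monotone observable and $r_l<v_l(P)$. Let $w$ be the minimum of $1$ and the observables $v_l-r_l$, and set
\[\mathcal{O}=\{K\in\mathcal{K}:w(K)>0\}.\]
As $w$ is monotone and $w(P)>0$, the open set $\mathcal{O}$ contains $\mathcal{S}$. Moreover, every $K\in\mathcal{O}$ contained in $Q$ satisfies $d_H(K,Q)<\delta$.

Fix $i$. We claim that $v(L)<v(P)$, for some monotone $\Gamma_i$-observable $v$ and some $L\in\mathcal{O}$ contained in $Q$. Suppose not. Given any monotone $\Gamma_i$-observable $v$, let $r=v(P)$ and $v'=\min(w,r-v)$. Then $v'\leq0$ on all subcontinua of $Q$. As $Q\in\mathcal{S}$, it follows that $(v')^*(P)=(v')^*(Q)\leq0$. This shows that
\begin{equation}\label{Branch}
v(K)=v(P),\quad\text{for all $K\in\mathcal{O}$ and all monotone $\Gamma_i$-observables $v$}.
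\end{equation}
Now take any monotone observable $u$ and let $\gamma=a^{-i}b^{-1}a^mba^i$, where $m\geq1$. Both $\sigma\gamma$ and $\sigma\gamma^{-1}$ lie in $\Gamma_i$ whenever $\sigma$ has length at most $m$. So if $m$ is large enough then $u^\gamma$ and $w^{\gamma^{-1}}$ are both $\Gamma_i$-observables. For any $K\in\mathcal{O}$, \eqref{Shift} and \eqref{Branch} yield
\[w(\gamma_\xi^{-1}[K])=w^{\gamma^{-1}}(K)=w^{\gamma^{-1}}(P)=w(P)>0.\]
Thus $\gamma_\xi^{-1}[K]\in\mathcal{O}$ as well, and a second application yields
\[u(K)=u^\gamma(\gamma_\xi^{-1}[K])=u^\gamma(P)=u(P).\]
As $u$ was arbitrary, $\mathcal{O}=\mathcal{S}$. But then $\mathcal{S}$ is a non-empty proper clopen subset of the continuum $\mathcal{K}$. This contradiction proves the claim.

Let $L_i$ be the subcontinuum $L$ from the claim. As $v(L_i)<v(P)=v(Q)$, composing $v$ with an increasing affine function gives the required $u_i$. Finally, if $Q=P$ then replace $Q$ by $C_t(x)$, for any $x\in P$ and some $t<1$, and replace $L_i$ by $C_{\mu(L_i)}(x_i)$, where $x_i$ is a point of $C_t(x)$ nearest to $L_i$. As $t\to1$, these converge to $P$ and $L_i$ respectively, so the required inclusions and strict inequalities hold once $t$ is close enough to $1$.
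\end{proof}

\subsection{Winding}

Let us call $\bar u=(u_0,u_1,u_2)$ a \emph{test} if each $u_i$ is a monotone observable which is negative on singletons. For example, Proposition \ref{Tie} produces a test, by monotonicity and Proposition \ref{Observables} \eqref{Bounded}. We read the indices of a test modulo $3$.

\begin{definition}
For an integer $N\geq1$, an \emph{$N$-spiral} for a test $\bar u$ and an action $\xi\in\Omega$ is a map $\lambda$ from a subcontinuum $R\subseteq P$ onto $[0,N]$ such that, whenever $m\in\mathbb{Z}$ and $\lambda(x)\in[m,m+1]$, some $K\in\mathcal{K}$ containing $x$ satisfies
\[u_m(K,\xi)<0\qquad\text{and}\qquad\max_iu_i(K,\xi)>1.\]
We let $\mathsf{w}_{\bar u}(\xi)$ be the supremum of all $N$ for which there is an $N$-spiral, or $0$ if there is none.
\end{definition}

\begin{proposition}\label{Winding}
For any test $\bar u$ and $\xi\in\Omega$, $\mathsf{w}_{\bar u}(\xi)$ is finite. Moreover,
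\[k\in V\text{ and }k\xi k^{-1}\in\Omega\qquad\Rightarrow\qquad\mathsf{w}_{\bar u}(k\xi k^{-1})=\mathsf{w}_{\bar u}(\xi).\]
\end{proposition}

\begin{proof}
By \eqref{Invariance} and Proposition \ref{Observables} \eqref{Natural}, any such $k$ satisfies $u_i(k[K],k\xi k^{-1})=u_i(K,\xi)$. So $k$ carries the spirals for $\xi$ onto those for $k\xi k^{-1}$, proving the second statement.

For the first, let $v_i(K)=\max(u_i(K,\xi),0)$ and $v=v_0+v_1+v_2$. Then $v$ vanishes on singletons, and we may assume $v(P)>1$, as otherwise there are no spirals. Each $x\in P$ thus lies in some $K_x\in\mathcal{K}$ with $v(K_x)=1$, and we set
\[p(x)=(v_0(K_x),v_1(K_x),v_2(K_x)).\]
Any two choices of $K_x$ are nested and each $v_i$ is monotone, so $p(x)$ does not depend on the choice. Thus $p$ is a function from $P$ to the standard $2$-simplex $\Delta$. By compactness its graph is closed, so $p$ is continuous.

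Let $e:\mathbb{R}\to\partial\Delta$ be a covering map of period $3$ which takes each $[m,m+1]$ homeomorphically onto the side where the $m^{\mathrm{th}}$ coordinate vanishes. On the closed set $Z=p^{-1}[\partial\Delta]$, we have a map $\theta:Z\to\mathbb{R}$ with $e\theta=p|_Z$.

Now take any $N$-spiral $\lambda:R\to[0,N]$. If $\lambda(x)\in[m,m+1]$ then we have $K\ni x$ with $v_m(K)=0$ and $v(K)>1$. Necessarily $K_x\subseteq K$ and hence $v_m(K_x)=0$. So $x\in Z$ and there is a unique $\theta'(x)\in[m,m+1]$ with $e(\theta'(x))=p(x)$. If $\lambda(x)$ is an integer then $p(x)$ is the common vertex of two consecutive sides, and both choices of $m$ give $\theta'(x)=\lambda(x)$. Thus $\theta'$ is a continuous lift of $p|_R$ taking the values $0$ and $N$. As $R$ is connected, $\theta-\theta'$ is constant on $R$ and hence $N\leq\diam\theta[Z]<\infty$.
\end{proof}

\section{Meagre Conjugacy Classes}

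It remains to show that every non-empty open subset of $\Omega$ admits a test with arbitrarily long spirals. This requires two kinds of perturbation.

\subsection{Perturbations}

The first serves to make finitely many translates of a proper subcontinuum disjoint. By a \emph{ball} in $\Gamma$ we mean the set of all elements of length at most some fixed number.

\begin{lemma}\label{Free}
For any ball $F\subseteq\Gamma$ and any proper subcontinuum $Q$, there is a dense set of $\xi\in G^2$ for which the sets $\gamma_\xi[Q]$, for $\gamma\in F$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Fix $x\in Q$ and list $F$ as $\gamma_0,\gamma_1,\ldots$ in order of non-decreasing length. It suffices to perturb any given $\xi$ so that the points $x_l=(\gamma_l)_\xi(x)$ lie in distinct composants. Assume this has been done for all $l<j$. Write $\gamma_j=s\gamma_i$, where $i<j$ and $s\in\{a^{\pm1},b^{\pm1}\}$, and let
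\[M=\{l<j:s\gamma_l\in\{\gamma_0,\ldots,\gamma_{j-1}\}\}.\]
Then $i\notin M$ and the points $s_\xi(x_l)$, for $l\in M\cup\{i\}$, lie in distinct composants. By (P3) and Effros' theorem, we have $k\in G$ arbitrarily close to $1$ which fixes $s_\xi(x_l)$, for all $l\in M$, and takes $s_\xi(x_i)$ outside the composants of $x_0,\ldots,x_{j-1}$. Replace $s_\xi$ by $ks_\xi$, keeping the other generator as it is. By the definition of $M$, this leaves $x_0,\ldots,x_{j-1}$ unchanged, while $x_j$ now lies in a new composant.
\end{proof}

The second pushes prescribed parts of a subcontinuum towards a slightly smaller one, while barely moving other prescribed parts. Exact extensions supported near a subcontinuum were constructed by Kennedy in \cite{Ken}. We need only approximate control, but also a bound on the displacement.

\begin{lemma}\label{Push}
For every $\varepsilon>0$, there is $\delta>0$ with the following property. Say $Q_0,Q_1,Q_2\in\mathcal{K}$ are pairwise disjoint, $L_i\subseteq Q_i$ are subcontinua with $d_H(L_i,Q_i)<\delta$, and $\eta>0$. Then there is $\zeta>0$ such that, whenever $D_i,E_i\subseteq Q_i$ are disjoint closed sets and every subcontinuum $K\subseteq Q_i$ meeting both has $d_H(K,Q_i)<\zeta$, we have $\kappa\in G$ with $d(\kappa,1)<\varepsilon$ such that
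\begin{enumerate}
\item\label{Stay} $d(\kappa(x),x)<\eta$, for all $x\in D_i$,
\item\label{Go} $d(\kappa(x),L_i)<\eta$, for all $x\in E_i$, and
\item\label{Support} if $d(\kappa(x),x)\geq\eta$ then, for some $i$, both $d(x,Q_i)<\eta$ and $d(\kappa(x),Q_i)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $\frac\varepsilon2$-chart $(\rho,c)$ and $\delta>0$ such that $d(x,y)<\delta$ implies $|\rho(x)-\rho(y)|<c$. Given $Q_i$ and $L_i$, let $\rho_i$ be $\rho|_{Q_i}$ followed by the nearest point retraction onto $\rho[L_i]$. Then $\rho_i$ maps $Q_i$ onto $\rho[L_i]$ and $|\rho_i-\rho|<c$ on $Q_i$. We have a map $r_i:Q_i\to L_i$ with $\|\rho r_i-\rho_i\|<c$, by (P1) if $\rho[L_i]$ is an arc and by taking $r_i$ constant otherwise. Thus $r_i$ moves points by less than $\frac\varepsilon2$. By (P2), it has a fixed point $y_i$.

We may assume $\eta<\frac\varepsilon4$. Take an $\eta$-chart $(\beta,c')$ and extend $\beta r_i$ to a map $\sigma_i:P\to I$. The open set
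\[B_i=\{x\in P:|\sigma_i(x)-\beta(x)|<c'\}\]
contains $y_i$, and we choose $\zeta>0$ so that each $B_i$ contains the $\zeta$-ball about $y_i$. Also choose pairwise disjoint open $O_i\supseteq Q_i$ so small that, for every $x\in O_i$, we have $x'\in Q_i$ with
\begin{equation}\label{Near}
d(x,x')<\eta\qquad\text{and}\qquad|\sigma_i(x)-\sigma_i(x')|<c'.
\end{equation}
As the $Q_i$ are nowhere dense, we may further ensure that the complement of $\bigcup_iO_i$ contains a point where $\beta<c'$ and a point where $\beta>1-c'$.

Now say we are given $D_i$ and $E_i$. Any subcontinuum meeting both $E_i$ and $D_i\cup(P\setminus O_i)$ either contains $Q_i$ or is a subcontinuum of $Q_i$ meeting $D_i$ and $E_i$. In both cases it meets $B_i$. So Lemma \ref{Cut} yields $\chi_i:P\to I$ which is $0$ on $D_i\cup(P\setminus O_i)$, is $1$ on $E_i$ and is $\{0,1\}$-valued outside $B_i$. Define $\tau:P\to I$ by
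\[\tau=\beta+\sum_i\chi_i\cdot(\sigma_i-\beta).\]
The interval $\tau[P]$ meets both $[0,c')$ and $(1-c',1]$, so stretching it affinely onto $I$ changes $\tau$ by less than $c'$. By (P1), we therefore have $\kappa\in G$ with $\|\beta\kappa-\tau\|<c'$.

Take $x\in P$. If $\chi_i(x)<1$ for all $i$ then $|\tau(x)-\beta(x)|<c'$ and hence $d(\kappa(x),x)<\eta$. If instead $\chi_i(x)=1$ then $x\in O_i$ and $\tau(x)=\sigma_i(x)$. Taking $x'$ as in \eqref{Near}, we get $|\beta(\kappa(x))-\beta(r_i(x'))|<2c'$ and hence $d(\kappa(x),r_i(x'))<\eta$. In this case
\[d(x,Q_i)<\eta,\qquad d(\kappa(x),L_i)<\eta\qquad\text{and}\qquad d(\kappa(x),x)<2\eta+\tfrac\varepsilon2<\varepsilon.\]
Points of $D_i$ fall under the first case and points of $E_i$ under the second, so all the required properties follow.
\end{proof}

\subsection{Long Spirals}

We now use these perturbations to break the tie from Proposition \ref{Tie} in a cyclic pattern.

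\begin{proposition}\label{Long}
For every non-empty open $W\subseteq\Omega$, there is a test $\bar u$ such that, for every $N\geq1$, the set $\{\xi\in W:\mathsf{w}_{\bar u}(\xi)\geq N\}$ has non-empty interior.
\end{proposition}

\begin{proof}
Take a non-empty open $W'\subseteq W$ and $\varepsilon>0$ such that $(f,h\kappa)\in W$ whenever $(f,h)\in W'$ and $d(\kappa,1)<\varepsilon$. Let $\delta$ be given by Lemma \ref{Push} and take $\xi=(f,h)\in W'$. By Proposition \ref{Tie} and the uniform continuity of $f$, we have a proper subcontinuum $Q$, subcontinua $L_i\subseteq Q$ and monotone $\Gamma_i$-observables $u_i$ with
\begin{equation}\label{Data}
d_H(f^i[L_i],f^i[Q])<\delta,\qquad u_i(L_i,\xi)<0\qquad\text{and}\qquad u_i(Q,\xi)>1.
\end{equation}
These form our test $\bar u$. Take a ball $F$ of radius at least $3$ such that each $u_i$ is an $(F\cap\Gamma_i)$-observable. As \eqref{Data} is an open condition on $\xi$, Lemma \ref{Free} allows us to move $\xi$ within $W'$ so that, in addition, the sets $\gamma_\xi[Q]$, for $\gamma\in F$, are pairwise disjoint. From now on $\xi$ is fixed.

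Fix $N$. For each $\eta>0$ we construct an action $\xi'\in W$ as follows. Let $\zeta$ be given by Lemma \ref{Push} for $\eta$ and the continua $f^i[L_i]\subseteq f^i[Q]$. By compactness, we have $t\in[0,\mu(Q))$ such that every subcontinuum $K\subseteq Q$ with $\mu(K)\geq t$ satisfies
\[d_H(K,Q)<\eta\qquad\text{and}\qquad d_H(f^i[K],f^i[Q])<\zeta,\text{ for each }i.\]
Pick $x_0\in Q$. As $C_t(x_0)\subsetneqq Q$, the map $x\mapsto d_H(C_t(x),C_t(x_0))$ is not identically zero on $Q$, so some multiple $\lambda$ of it maps $Q$ onto $[0,N]$. Note that $\lambda$ is constant on $C_t(x)$, for each $x\in Q$. Any subcontinuum $K\subseteq Q$ on which $\lambda$ is not constant therefore has $\mu(K)>t$. Set
\[E_i=\lambda^{-1}\big[[i,i+1]+3\mathbb{Z}\big]\qquad\text{and}\qquad D_i=\lambda^{-1}\big[[i+\tfrac32,i+\tfrac52]+3\mathbb{Z}\big].\]
Then $D_0\cup D_1\cup D_2=Q$, and $\lambda$ takes disjoint sets of values on $D_i$ and $E_i$. So Lemma \ref{Push} applies to $f^i[D_i]$ and $f^i[E_i]$. With the resulting $\kappa$, let
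\[\xi'=(f,h\kappa)\in W\qquad\text{and}\qquad k_i=f^{-i}\kappa f^i.\]

Below, $o(1)$ denotes a quantity which tends to $0$ with $\eta$, uniformly in the points and subcontinua involved. By Lemma \ref{Push} \eqref{Support}, both $\kappa$ and $\kappa^{-1}$ move by less than $\eta$ every point at distance at least $\eta$ from $Q\cup f[Q]\cup f^2[Q]$. As these three continua are disjoint, it also follows that $d(k_i(x),Q)=o(1)$, for $x\in Q$. We claim that
\begin{equation}\label{Track}
d\big(\gamma_{\xi'}(x),\gamma_\xi(k_i(x))\big)=o(1),\quad\text{for all $x\in Q$ and $\gamma\in F\cap\Gamma_i$}.
\end{equation}
For $\gamma=ba^i$ the two points are equal, as $h\kappa f^i=hf^ik_i$. Any other $\gamma\in F\cap\Gamma_i$ has the form $s\sigma$, for a letter $s$ and a shorter $\sigma\in F\cap\Gamma_i$. By induction, $y=\sigma_{\xi'}(x)$ is within $o(1)$ of $\sigma_\xi(k_i(x))$ and hence of $\sigma_\xi[Q]$. As $s_\xi$ is uniformly continuous, it suffices to show that $d(s_{\xi'}(y),s_\xi(y))=o(1)$.
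\begin{itemize}
\item If $s=a^{\pm1}$ then $s_{\xi'}=s_\xi$.
\item If $s=b$ then $s_{\xi'}(y)=h(\kappa(y))$. As $\sigma\notin\{1,a,a^2\}$, the set $\sigma_\xi[Q]$ is disjoint from $Q\cup f[Q]\cup f^2[Q]$, so $\kappa$ moves $y$ by $o(1)$.
\item If $s=b^{-1}$ then $s_{\xi'}(y)=\kappa^{-1}(h^{-1}(y))$. Here $h^{-1}(y)$ is within $o(1)$ of $\gamma_\xi[Q]$ and $\gamma\notin\{1,a,a^2\}$, so $\kappa^{-1}$ moves $h^{-1}(y)$ by $o(1)$.
\end{itemize}
This proves \eqref{Track}. Now $\xi$ and $\xi'$ have the same first coordinate, so their labellings are defined from the same map $\phi_f$. Proposition \ref{Observables} \eqref{Natural} and \eqref{Local} thus yield
\[u_i(K,\xi')=u_i(k_i[K],\xi)+o(1),\quad\text{for all subcontinua }K\subseteq Q.\]

Take $x\in Q$ and let $K=C_t(x)$. If $x\in D_i$ then $K\subseteq D_i$, so $d_H(k_i[K],Q)=o(1)$, by Lemma \ref{Push} \eqref{Stay} and the choice of $t$. Hence $u_i(K,\xi')=u_i(Q,\xi)+o(1)$. If $x\in E_i$ then $K\subseteq E_i$, so $k_i[K]$ lies in an $o(1)$-neighbourhood of $L_i$, by Lemma \ref{Push} \eqref{Go}. Any Hausdorff limit of such continua as $\eta\to0$ is contained in $L_i$, so continuity and monotonicity yield $u_i(K,\xi')\leq u_i(L_i,\xi)+o(1)$. By \eqref{Data}, we can therefore fix $\eta$ so small that
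\begin{align*}
x\in D_i\qquad&\Rightarrow\qquad u_i(C_t(x),\xi')>1,\\
x\in E_i\qquad&\Rightarrow\qquad u_i(C_t(x),\xi')<0.
\end{align*}
As $D_i$ and $E_i$ are compact, these implications persist for all actions in a neighbourhood of $\xi'$. As the $D_i$ cover $Q$, the map $\lambda$ is an $N$-spiral for each of these actions.
\end{proof}

\subsection{No Generic Pair}

\begin{theorem}\label{Meagre}
For $2\leq n\leq\omega$, the diagonal conjugacy class of every $n$-tuple of autohomeomorphisms of the pseudoarc is meagre in $G^n$.
\end{theorem}

\begin{proof}
The projection from $G^n$ to $G^2$ takes classes to classes, and preimages of meagre sets are meagre, so we may assume $n=2$.

Suppose some class is not meagre. It is analytic and so has the Baire property. Conjugation on $G^2$ is topologically transitive, by Theorem \ref{Mixing}, so the class is comeagre, by the zero-one law \cite[Theorem 8.46]{Kec}. Take an open neighbourhood $V_0$ of $1\in G$ with $V_0V_0^{-1}\subseteq V$. As countably many right translates of $V_0$ cover $G$, the class has an element $\xi$ such that
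\[X=\{k\xi k^{-1}:k\in V_0\}\]
is dense in some non-empty open $W\subseteq\Omega$.

Let $\bar u$ be the test provided for $W$ by Proposition \ref{Long}. As $X$ is dense in $W$, $\mathsf{w}_{\bar u}$ is unbounded on $X\cap W$. However, any two actions in $X\cap W$ are conjugate by an element of $V$. By Proposition \ref{Winding}, $\mathsf{w}_{\bar u}$ thus takes a single finite value on $X\cap W$, a contradiction.
\end{proof}

\begin{corollary}
The autohomeomorphism group of the pseudoarc does not have ample generics. Moreover, for $2\leq n\leq\omega$, no Borel function from $G^n$ to $\mathbb{R}$ is a complete invariant for diagonal conjugacy.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem \ref{Meagre}. For the second, the zero-one law makes any invariant Borel function constant on a comeagre set, and by Theorem \ref{Meagre} this set cannot lie in a single class.
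\end{proof}

The second generator is essential to the proof of Proposition \ref{Tie}, where we needed an element $\gamma$ such that both $\gamma$ and $\gamma^{-1}$ lie deep in the same branch. No half-line in $\mathbb{Z}$ has such an element, so a different idea would be needed to decide whether the pseudoarc has a generic autohomeomorphism.

\end{document}
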